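\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm}
\usepackage{enumerate}

\newcommand{\TBR}{{\rm TBR}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}

\title{A short proof of the $11k-9$ kernel for the\\ tree bisection and reconnection distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kelk and Linz added five reduction rules to the subtree and chain reductions, and proved that two unrooted binary phylogenetic trees admitting none of these seven rules have at most $11k-9$ taxa, where $k\geq 2$ is their tree bisection and reconnection (TBR) distance. We obtain this bound by a short count over the edges that an agreement forest cuts. The count needs no phylogenetic networks, no generators and no case analysis of breakpoints. It also uses only three of the five added rules, so the theorem holds under a weaker hypothesis. The correctness of all three rules follows from one short lemma, which takes the place of the chain preservation theorem.
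\end{abstract}

\section{Introduction}

Phylogenetic trees describe the evolutionary history of a set $X$ of taxa~\cite{SempleSteel}. Different genes or inference methods often give different trees for the same taxa, and one then wants to measure how far apart these trees are. The tree bisection and reconnection (TBR) distance counts how many times one must cut a tree in two and rejoin the pieces in order to reach the other tree.

Computing this distance is NP-hard~\cite{AllenSteel,Hein}, but the input can be shrunk in polynomial time to a \emph{kernel} whose size depends only on the distance $k$. Allen and Steel~\cite{AllenSteel} showed that their subtree and chain reductions leave at most $28k$ taxa. Kelk and Linz sharpened this to $15k-9$ in~\cite{KL19}, and in~\cite{KL20} they reached $11k-9$ with five further rules. Kelk, Linz and Meuwese~\cite{KLM} later obtained $9k-8$ by adding three more rules and extending the analysis of~\cite{KL20}. Recently, Kelk, Meuwese and van Iersel~\cite{KMI} gave a simpler proof of the $15k-9$ bound, counting as Allen and Steel did over the components of an agreement forest. Their result concerns the subtree and chain reductions only.

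The proof of the $11k-9$ bound in~\cite{KL20} starts from the theorem that the TBR distance equals the unrooted hybridization number~\cite{vanIersel}. It passes from an optimal network to its generator, and extends the two trees to spanning trees of the network, whose missing edges are called breakpoints. It then refines a lemma of~\cite{KL19} by examining the possible positions of one or two breakpoints on a side of the generator. The correctness of the five rules is deduced from a chain preservation theorem, which is proved by a long case analysis.

Here we give a shorter proof of both parts. An optimal agreement forest cuts $k$ edges in each tree. We show that each of these $2k$ edges accounts for at most four taxa, and that a component incident with $d$ of them accounts for a further $3(d-3)$. The total is $8k+3(k-3)=11k-9$. Since the cut edges are examined one at a time, their relative positions never have to be considered. Two of the five rules, the $(2,1,2)$- and the $(3,3)$-reduction, turn out not to be needed. The other three all concern a common 3-chain that ends in a cherry of one tree, and a single lemma about such a chain justifies them.

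The rules and the bound are due to Kelk and Linz. We also keep their idea of reading common chains off the sides of a backbone, with a break in a side producing cherries~\cite{KL19,KL20}. Counting component by component goes back to~\cite{AllenSteel} and is used in~\cite{KMI}. What we add is a weighting of the two ends of each cut edge, which lets such a count reach $11k-9$, and the resulting economy in rules and in correctness proofs.

Section~\ref{sec:rules} describes the three rules and proves that they are correct. Section~\ref{sec:kernel} proves the bound, and uses only the definitions from Section~\ref{sec:rules}. We close with remarks on tightness and on the relation between the two proofs. For completeness, the appendix treats the two unused rules.

\section{Preliminaries}\label{sec:prelim}

Throughout, $X$ is a finite set of at least four \emph{taxa}.

\medskip\noindent{\bf Phylogenetic trees.}
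A \emph{tree on} a non-empty finite set $Y$ always means an unrooted binary phylogenetic tree: its leaves are the elements of $Y$, and all other vertices have degree~3. For a non-empty set $Z$ of leaves of a tree $T$, the \emph{embedding} $T[Z]$ is the smallest connected subgraph containing $Z$. Suppressing its degree-2 vertices gives the \emph{restriction} $T|Z$. To \emph{delete} some leaves is to restrict to the others. In a tree with at least three leaves, the neighbor of a leaf is its \emph{parent}, and two leaves with the same parent form a \emph{cherry}. We say that $T$ has the \emph{quartet} $ab|cd$ if $T[\{a,b\}]$ and $T[\{c,d\}]$ are disjoint.

\medskip\noindent{\bf Subtrees and chains.}
A sequence $(\ell_1,\ldots,\ell_n)$ of distinct leaves is an \emph{$n$-chain} if their parents $p_1,\ldots,p_n$ form a path in this order, except that $p_1=p_2$ and $p_{n-1}=p_n$ are allowed. A cherry or chain is \emph{common} to two trees if it occurs in both.

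\begin{observation}\label{ob:delete}
Let $Z$ be a set of at least three leaves of a tree $U$. Every cherry or chain of $U$ that lies in $Z$ is a cherry or chain, respectively, of $U|Z$. If $(\ell_1,\ldots,\ell_n)$ is such a chain with $n\geq2$, and $\ell_n$ forms a cherry of $U$ with a leaf outside $Z$, then $\{\ell_{n-1},\ell_n\}$ is a cherry of $U|Z$.
\end{observation}

\noindent To see this, delete the leaves outside $Z$ one at a time. A deletion affects a chain only when the deleted leaf forms a cherry with an end of the chain, and that end then moves to the parent of its neighbor in the chain.

The \emph{subtree reduction} replaces a maximal common pendant subtree with at least two leaves by one leaf. The \emph{chain reduction} shortens a maximal common chain of length at least four to length three. Both preserve the TBR distance~\cite[Theorem 3.4]{AllenSteel}. If neither applies, then the trees have no common cherry and no common 4-chain.

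\medskip\noindent{\bf Tree bisection and reconnection.}
A \emph{TBR operation} removes an edge from a tree, suppresses degree-2 vertices, and joins the two parts by a new edge. In each part, the new edge ends at a new vertex subdividing an edge, or at the only vertex of that part. For trees $T$ and $T'$ on the same set, $d_\TBR(T,T')$ is the least number of such operations that turn $T$ into $T'$.

\medskip\noindent{\bf Agreement forests.}
An \emph{agreement forest} for $T$ and $T'$ is a partition $F$ of their leaf set into \emph{components} such that $T|B=T'|B$ for all $B\in F$ and, in each of the two trees, the embeddings of the components are pairwise vertex-disjoint. It is \emph{maximum} if $|F|$ is as small as possible. A component \emph{uses} the edges of its embeddings.

Intersecting the components with a non-empty set $Z$, and discarding empty sets, gives an agreement forest for $T|Z$ and $T'|Z$. We may also \emph{split} a component $B$ along an edge that it uses, replacing $B$ by its parts on the two sides of that edge. The result is an agreement forest because an edge of $T|B=T'|B$ separates the two parts.

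\begin{theorem}[{\cite[Theorem 2.13]{AllenSteel}}]\label{t:maf}
A maximum agreement forest for $T$ and $T'$ has exactly $d_\TBR(T,T')+1$ components.
\end{theorem}

\noindent The size bound needs only the easy half of this theorem, that $d_\TBR(T,T')+1$ components suffice. For that half, start with $\{X\}$ and follow a shortest sequence of TBR operations, each time splitting the component, if any, that uses the removed edge.

\section{A smaller suite of reduction rules}\label{sec:rules}

Let $T$ and $T'$ be trees on $X$. Here and below, the roles of the two trees may be exchanged. We call a common 3-chain $(a,b,c)$ a \emph{tail} of $T$ if $\{b,c\}$ is a cherry of $T$ but not of $T'$. In $T$, one edge separates $\{a,b,c\}$ from the other taxa. In $T'$, the parent of $c$ is joined to $c$ and to the parent of $b$. We call its third edge the \emph{exit} of the tail.

The next lemma is implicit in the treatment of the $(3,2)$-reduction in~\cite{KL20}, where it comes from the chain preservation theorem. We prove it directly, by an exchange of the kind used for chains in~\cite{AllenSteel,KL20}.

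\begin{lemma}\label{l:exit}
Let $(a,b,c)$ be a tail of $T$ with exit $e$. Then $T$ and $T'$ have a maximum agreement forest in which no component uses $e$.
\end{lemma}

\begin{proof}
Put $C=\{a,b,c\}$. Let $R$ be the set of taxa that $e$ separates from $C$ in $T'$, and let $L=X\setminus(C\cup R)$, which may be empty. Suppose that a component $B$ of a maximum agreement forest $F$ uses $e$, and pick $r\in B\cap R$.

Split $B$ along $e$, remove $a$, $b$ and $c$ from their components, discard empty sets, and add $C$ as a component. Every other component now lies within $L$ or within $R$, so its embeddings avoid $T[C]$ and $T'[C]$. We thus obtain an agreement forest $F^*$ in which $e$ is unused. Let $m$ be the number of components of $F$ contained in $C$. Then $|F^*|=|F|+2-m$ if $B$ meets $L$, and $|F^*|=|F|+1-m$ otherwise.

If $B$ contains some $l\in L$, then $T'[B]$ contains the parents of $a$, $b$ and $c$, so every taxon of $C\setminus B$ is a singleton component. For distinct $u,v\in C$, the quartet $uv|lr$ occurs in $T$ but not in $T'$. Hence $|B\cap C|\leq1$, and $m\geq2$.

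If $B$ misses $L$, then it meets $C$. It is therefore the only component that uses the edge of $T$ separating $C$ from the other taxa. Moreover $C\not\subseteq B$, since $T$ has $ar|bc$ and $T'$ has $ab|cr$. The component of a taxon in $C\setminus B$ is thus contained in $C$, and $m\geq1$.

In both cases $|F^*|\leq|F|$.
\end{proof}

The following three rules are from~\cite{KL20}. Each deletes some taxa from both trees, and we write $T_r$ and $T_r'$ for the results.

\subsection{$(*,3,*)$- and $(3,1,*)$-reduction}

Let $(a,b,c)$ be a tail of $T$. If $\{a,b\}$ is a cherry of $T'$, the \emph{$(*,3,*)$-reduction} deletes $a$, $b$ and $c$. If $\{c,x\}$ is a cherry of $T'$ for some $x\notin\{a,b,c\}$, the \emph{$(3,1,*)$-reduction} deletes $x$.

\begin{lemma}\label{l:minus}
For both reductions, $d_\TBR(T_r,T_r')=d_\TBR(T,T')-1$.
\end{lemma}

\begin{proof}
The set $Y$ of deleted taxa has at most three elements, and in each tree one edge separates it from $X\setminus Y$. So adding $Y$ to an agreement forest for $T_r$ and $T_r'$ gives one for $T$ and $T'$. Conversely, the separating edge in $T'$ is the exit. By Lemma~\ref{l:exit}, some maximum agreement forest for $T$ and $T'$ has a component inside $Y$, and this component disappears when $Y$ is deleted. Now apply Theorem~\ref{t:maf}.
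\end{proof}

\subsection{$(3,2)$-reduction}

Let $(a,b,c)$ be a tail of $T$. If $(a,b,c,y,z)$ is a chain of $T'$ and $\{y,z\}$ is a cherry of $T$, the \emph{$(3,2)$-reduction} deletes $y$.

\begin{lemma}\label{l:same}
For this reduction, $d_\TBR(T_r,T_r')=d_\TBR(T,T')$.
\end{lemma}

\begin{proof}
By Theorem~\ref{t:maf}, deleting a taxon cannot increase the distance. For the converse, note that $(a,b,c)$ is a tail of $T_r$. Its exit $e$ ends at $z$ or at the parent of $z$, and attaching $y$ to $e$ restores $T'$. Take a maximum agreement forest for $T_r$ and $T_r'$ in which $e$ is unused, and add $y$ to the component $B$ that contains $z$. No other component meets the path from $y$ to $z$: in $T$ because $\{y,z\}$ is a cherry, and in $T'$ because it would have to use $e$. If $|B|\geq2$, then for the same reasons both restrictions to $B\cup\{y\}$ arise from $T|B=T'|B$ by attaching $y$ to the edge at $z$. So we have an agreement forest for $T$ and $T'$ of the same size.
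\end{proof}

\section{The kernel for computing the TBR distance}\label{sec:kernel}

Call two trees on $X$ \emph{reduced} if none of the subtree, chain, $(*,3,*)$-, $(3,1,*)$- and $(3,2)$-reductions applies. Trees that are exhaustively reduced in the sense of~\cite{KL20} admit neither these rules nor the two in the appendix. The following theorem therefore contains the main theorem of~\cite{KL20}.

\begin{theorem}\label{t:main}
If $T$ and $T'$ are reduced trees on $X$, then $|X|\leq 11\,d_\TBR(T,T')-9$.
\end{theorem}

Fix reduced trees $T$ and $T'$, and a maximum agreement forest $F$ with $k+1$ components. As there is no common cherry, $k\geq1$.

\medskip\noindent{\bf Stubs.}
Enlarge the disjoint subgraphs $T[B]$, for $B\in F$, by one adjacent uncovered vertex at a time until they cover all vertices of $T$. Exactly $k$ edges then join different subgraphs. Cut each of these edges in the middle, creating two new leaves. We call these leaves \emph{stubs} of $T$, and \emph{partners} of each other. The piece $T_B$ containing $B$ is a tree whose leaves are the taxa in $B$ and at least one stub. Cut $T'$ into pieces $T'_B$ in the same way. Altogether there are $4k$ stubs, forming $2k$ pairs of partners. Let $S_B$ be the set of stubs in $T_B$ and $T'_B$, so that $|S_B|\geq2$.

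Since $T_B$ and $T'_B$ agree on $B$, both are restrictions of one tree $U_B$ on $B\cup S_B$. Indeed, start with $T_B$ and insert the stubs $s$ of $T'_B$ one by one. Suppose that the current tree agrees with $T'_B$ on the set $Y$ of their shared leaves. Then $T'_B|(Y\cup\{s\})$ arises by attaching $s$ to an edge of $T'_B|Y$, and we attach $s$ to any edge of the corresponding path in the current tree. (If $|Y|=1$, any edge will do.)

\medskip\noindent{\bf Sides.}
The vertices of degree 1 and 3 in $U_B[S_B]$ divide this subgraph into paths, which we call \emph{sides}. If $|S_B|=2$, there is one side, and it joins a stub of $T$ to a stub of $T'$. If $|S_B|\geq3$, there are $2|S_B|-3$ sides: one ending at each stub, and $|S_B|-3$ others. A taxon is \emph{on} a side if its parent in $U_B$ is an inner vertex of that side.

\begin{lemma}\label{l:sides}
Let $B\in F$.
\begin{enumerate}[(i)]
\item Every taxon of $B$ is on a side. The taxa on a side, taken in order, form a common chain of $T$ and $T'$, so there are at most three of them.
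\item If a side with at least two taxa ends at a stub of one of $T$ and $T'$, then the two taxa nearest to this stub form a cherry of the other tree.
\item If $|S_B|=2$, then $|B|=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
All is clear if $|B|=1$, so let $|B|\geq2$. By Observation~\ref{ob:delete}, a cherry or chain of $U_B$ that consists of taxa also occurs in $T_B$ and $T'_B$, and hence in $T$ and $T'$. Now $U_B$ consists of $U_B[S_B]$ together with one stub-free pendant subtree at each inner vertex of each side. Such a subtree is a single taxon, since otherwise it would contain a common cherry. This proves~(i).

In (ii), the stub forms a cherry of $U_B$ with the nearest taxon, and it is not a leaf of the other tree's piece. So Observation~\ref{ob:delete} applies.

In (iii), all of $B$ is on one side, which has a stub of $T$ at one end and a stub of $T'$ at the other. Apply (ii) at both ends. If $|B|=2$, we get a common cherry. If $|B|=3$, the $(*,3,*)$-reduction applies.
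\end{proof}

Define the \emph{weight} of a stub $s\in S_B$ by
\[
w(s)=\begin{cases}
\text{the number of taxa on the side ending at $s$} & \text{if } |S_B|\geq3,\\
2 & \text{if } |S_B|=2.
\end{cases}
\]

\begin{lemma}\label{l:partners}
If $s$ and $t$ are partners, then $w(s)+w(t)\leq4$.
\end{lemma}

\begin{proof}
Suppose not. No weight exceeds 3, so we may assume that $w(s)=3$, that $w(t)\geq2$, and that $s$ and $t$ come from cutting an edge $e$ of $T'$. Let $s\in S_B$ and $t\in S_D$, and note that $B\neq D$. Let $a,b,c$ be the taxa on the side ending at $s$, with $c$ nearest to $s$. By Lemma~\ref{l:sides}(i) and (ii), $(a,b,c)$ is a tail of $T$. Also, $\{c,s\}$ is a cherry of $U_B$ and hence of $T'_B$, so one end of $e$ is the parent of $c$ in $T'$.

If $|S_D|=2$, then $D=\{x\}$ by Lemma~\ref{l:sides}(iii), and $T'_D$ is a single edge from $t$ to $x$. So $\{c,x\}$ is a cherry of $T'$, and the $(3,1,*)$-reduction applies.

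If $|S_D|\geq3$, let $y$ and $z$ be the first and second taxon on the side starting at $t$. By Lemma~\ref{l:sides}(ii), $\{y,z\}$ is a cherry of $T$. The piece $T'_D$ has the cherry $\{t,y\}$ and the chain $(y,z)$. So $e$ joins the parents of $c$ and $y$, making $(a,b,c,y,z)$ a chain of $T'$, and the $(3,2)$-reduction applies.

Either way, $T$ and $T'$ are not reduced.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Every component $B$ satisfies
\[
|B|\leq 3(|S_B|-3)+\sum_{s\in S_B}w(s).
\]
For $|S_B|\geq3$ this is Lemma~\ref{l:sides}(i). For $|S_B|=2$ the right-hand side equals 1, and it is Lemma~\ref{l:sides}(iii). Sum over the $k+1$ components, and apply Lemma~\ref{l:partners} to the $2k$ pairs of partners:
\[
|X|\leq 3\bigl(4k-3(k+1)\bigr)+4\cdot 2k=11k-9.
\]
Finally, $k\leq d_\TBR(T,T')$ by the easy half of Theorem~\ref{t:maf}.
\end{proof}

\begin{corollary}
Given trees $T$ and $T'$ on $X$, one can compute in polynomial time an integer $j\geq0$ and two trees with TBR distance $k=d_\TBR(T,T')-j$ and at most $\max\{3,11k-9\}$ taxa.
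\end{corollary}

\begin{proof}
Apply the subtree and chain reductions and the three rules of Section~\ref{sec:rules} until the trees are reduced or have at most three taxa. Each step takes polynomial time and lowers the number of taxa. Let $j$ count the $(*,3,*)$- and $(3,1,*)$-reductions. The subtree and chain reductions preserve the distance, so the claim follows from Lemmas~\ref{l:minus} and~\ref{l:same} and Theorem~\ref{t:main}.
\end{proof}

\section{Tightness of the kernel under the smaller suite}

For every $k\geq4$, Kelk and Linz~\cite[Section 5]{KL20} exhibit two exhaustively reduced trees with TBR distance $k$ and exactly $11k-9$ taxa. These trees are reduced, so Theorem~\ref{t:main} is tight for $k\geq4$. For these $k$, the worst-case size of the kernel is thus the same with and without the $(2,1,2)$- and $(3,3)$-reductions.

\section{Discussion and future work}

Rejoining all partners in the trees $U_B$ gives a graph that displays $T$ and $T'$, like the networks used in~\cite{vanIersel,KL20}. Our sides then correspond to the segments into which breakpoints divide the sides of a generator. This explains why two rules can be dropped. The $(2,1,2)$-reduction serves in~\cite{KL20} to exclude five taxa on a generator side with two breakpoints. In our count these five taxa are shared between two cut edges and do no harm. The $(3,3)$-reduction applies only where the $(3,2)$-reduction already does.

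We have not reproved the chain preservation theorem, which has other uses, or the $9k-8$ bound of~\cite{KLM}. It would be interesting to know whether a different weighting of the stubs also shortens the proof of that bound.

\appendix
\section{The two remaining reductions}

Nothing above depends on this appendix. It shows that the other two rules of~\cite{KL20} can also be justified without the chain preservation theorem.

Suppose that $(a,b,c)$ and $(x,y,z)$ are common chains, that $\{b,c\}$ and $\{x,y\}$ are cherries of $T$, and that $(a,b,c,x,y,z)$ is a chain of $T'$. The \emph{$(3,3)$-reduction} deletes $x$ and $y$. A $(3,2)$-reduction on $(a,b,c,x,y)$ deletes $x$ and makes $\{y,z\}$ a cherry of the first tree. A second one, on $(a,b,c,y,z)$, deletes $y$. By Lemma~\ref{l:same}, the distance is preserved.

Now let $a,b,c,d,x$ be distinct taxa such that $(a,b)$ and $(c,d)$ are common chains, $\{b,x\}$ and $\{c,d\}$ are cherries of $T$, and $\{a,b\}$ and $\{d,x\}$ are cherries of $T'$. The \emph{$(2,1,2)$-reduction} deletes $x$.

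\begin{lemma}
For the $(2,1,2)$-reduction, $d_\TBR(T_r,T_r')=d_\TBR(T,T')-1$.
\end{lemma}

\begin{proof}
Adding $\{x\}$ to an agreement forest for $T_r$ and $T_r'$ gives one for $T$ and $T'$. Conversely, let $F$ be a maximum agreement forest for $T$ and $T'$, with $x\in B\in F$. If $B=\{x\}$, then deleting $x$ saves a component.

Otherwise one of $a,b,d$ is a singleton component. Indeed, $T[B]$ contains the parent of $b$, and $T'[B]$ contains the parent of $d$, so each of $b$ and $d$ is a singleton or lies in $B$. If both lie in $B$, then $x$ forms a cherry with each of them in $T|B=T'|B$, which forces $B=\{b,d,x\}$. As $T[B]$ contains the parent of $a$, it follows that $a$ is a singleton. After $x$ is deleted, $\{a,b\}$ and $\{c,d\}$ are common cherries. The singleton can then be merged into the component of the other leaf of its cherry, which again saves a component.
\end{proof}

\end{document}
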